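\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\Ver}{\mathsf{Ver}}
\newcommand{\sVec}{\mathsf{sVec}}
\newcommand{\bk}{\Bbbk}
\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cR}{\mathcal R}
\newcommand{\sS}{\mathsf S}
\newcommand{\bp}{\mathbf p}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
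\newtheorem{claim}{Claim}
\newtheorem*{thmA}{Theorem \ref{thm:lift}}
\newtheorem*{thmB}{Theorem \ref{thm:class}}
\newtheorem*{thmC}{Theorem \ref{thm:gl2}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Contragredient Lie algebras of finite length]{Contragredient Lie algebras of finite length\\ in the Verlinde category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $p\geq19$ we classify the contragredient Lie algebras of finite length in the Verlinde category $\Ver_p$ that are attached to symmetrizable data, of any rank, given by a weight module over a torus. Here a torus is a direct sum of an ordinary abelian Lie algebra and of Lie algebras $\fsl(L_n)$. These algebras are exactly the semisimplifications of finite-dimensional contragredient Lie superalgebras along regular nilpotent elements of Levi subalgebras of type $A$. The classification follows from a lifting theorem for graded Lie algebras with an invariant form. For every $p\geq5$, we also decide which of the rank-one algebras over $\fgl(L_2)$ introduced by Angiono, Plavnik and Sanmarco have finite length.
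\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Lie algebras in the Verlinde category}
Over an algebraically closed field of characteristic $p>0$, every Frobenius exact pre-Tannakian category of moderate growth fibers over the Verlinde category $\Ver_p$ \cite{Ost,CEO}. It is therefore a category of representations of an affine group scheme in $\Ver_p$. A group scheme of finite type in $\Ver_p$ is described by an ordinary group scheme together with a Lie algebra in $\Ver_p$ \cite{Ven1}. One would thus like to have, in $\Ver_p$, counterparts of the lists of Killing--Cartan and of Kac \cite{Kac}.

\subsection{Contragredient Lie algebras and semisimplification}
There are two systematic sources of examples. The first is semisimplification: a Lie superalgebra with an even derivation $e$ such that $e^p=0$ gives a Lie algebra in $\Ver_p$, see \cite{Kan,APS1}. The second is the contragredient construction of Angiono, Plavnik and Sanmarco \cite{APS2}. It starts from a Lie algebra $X$ with an invariant form, which replaces the Cartan subalgebra, and an $X$-module $V$, which replaces the Chevalley generators. It produces a $\bZ$-graded Lie algebra $\fg(V)$. The natural choices for $X$ are the tori built from the Lie algebras $\fgl(L_n)$ of the simple objects $L_n$ of $\Ver_p$.

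The basic questions are when $\fg(V)$ has finite length, and whether the second source gives finite-length examples that the first one does not. Reflections and root systems for $\fg(V)$ were developed in \cite{ACEOPS}, and Lie algebras of small length are studied in \cite{New}. However, reflections give no information in rank one, that is, when $V$ is simple. Unlike in the classical theory, this case is not elementary. For instance, $E_8$ yields a rank-one algebra with thirteen non-zero components. Already for $X\subseteq\fgl(L_2)$, one algebra is shown to be infinite for $p=5$ in \cite[\S5.3]{APS2}, and the families over $\fsl(L_2)$ and $\fgl(L_2)$ are left open.

\subsection{A summary of the main results}
A \emph{torus} is a Lie algebra
\[
X=\fz\oplus\fsl(L_{n_1})\oplus\dots\oplus\fsl(L_{n_m}),
\]
where $\fz$ is an ordinary finite-dimensional abelian Lie algebra. Since $\fsl(L_n)\cong\fsl(L_{p-n})$, we may and do assume $2\le n_j<p/2$. The torus $X$ is the semisimplification of $\widetilde X=\fz\oplus\bigoplus_j\fsl_{n_j}$ along a regular nilpotent element $e$. We work with \emph{weight modules} over $X$ (Definition \ref{def:weight}), which are the semisimple modules relevant to Tannakian reconstruction.

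Our first result does not assume that the Lie algebra is contragredient.

\begin{thmA}
Let $p\geq19$. Let $\fg$ be a $\bZ$-graded Lie algebra of finite length in $\Ver_p$ with a non-degenerate invariant symmetric form of degree zero. Assume that $\fg_0=X$ is a torus and that $\fg$ is a weight module over it. Then $\fg$ is the semisimplification along $e$ of a finite-dimensional $\bZ$-graded Lie superalgebra with a form of the same kind and with zero part $\widetilde X$.
\end{thmA}

This leads to the classification in all ranks. The criterion involves the \emph{width} of a module and a symmetric matrix $B$. Both are read off from highest weights, see \S\ref{subsec:tori} and \S\ref{subsec:class}.

\begin{thmB}
Let $p\geq19$ and let $V$ be a weight module over a torus. Then $\fg(V)$ has finite length if and only if $V$ has width at most $3$ and every indecomposable block of $B$ of size at least two is of one of the types
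\[
\fsl(a|b),\quad \osp(a|2b),\quad G_2,\ F_4,\ E_6,\ E_7,\ E_8,\quad D(2,1;\alpha),\ G(3),\ F(4).
\]
In that case $\fg(V)$ is the semisimplification along $e$ of a contragredient Lie superalgebra with matrix $B$.
\end{thmB}

For the families of \cite[\S5.3]{APS2} we need no restriction on $p$. There $V=L_s$, and the positive part of the algebra depends only on an operator $t=z+c\,t_1$ on $V\ot V$. Here $z,c$ are scalars and $t_1$ is the normalized Casimir operator of $\fsl(L_2)$. After rescaling, $c\in\{0,1\}$.

\begin{thmC}
Let $p\geq5$ and $2\le s\le p-2$. If $c=0$, the algebra has finite length only for $z=0$. If $c=1$, it has finite length if and only if $(s,z)$ is one of
\[
(2,\tfrac32),\ (2,\tfrac12),\ (2,\tfrac16),\ (3,2),\ (4,\tfrac32),\ (p-3,-2),\ (p-2,\tfrac12),\ (p-2,-\tfrac12).
\]
In particular, the algebras $\fg(\one,1,1)$ and $\fg(\fsl(L_2),1,1)$ of \cite{APS2} have infinite length for all such $p$ and $s$.
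\end{thmC}

The main step is Proposition \ref{prop:width}, which bounds the generating module of a rank-one algebra of finite length. In the top degrees of such an algebra, the Jacobi identity forces the Casimir operator to have very few eigenvalues. The fusion Pieri rule then forces the highest weights to lie close to a vertex of the alcove. Applied to every simple summand of $\fg$, this confines the bracket and the Jacobi identity to a range where semisimplification loses no information.

Reading the Jacobi identity as a condition on Casimir eigenvalues is an old idea in characteristic zero, see \cite{Cvi,LM}. The root combinatorics in \S\ref{subsec:super} is in the spirit of \cite{Ser}. We do not treat non-symmetrizable data or other zero parts. For $p\le17$ we treat only tori with small factors and the rank-one families above, see Remark \ref{rem:bound}.

\section{Preliminaries}

\noindent\textbf{Conventions.} The field $\bk$ is algebraically closed of characteristic $p\geq5$. The simple objects of $\Ver_p$ are $L_1=\one,\dots,L_{p-1}=\Pi$, and $\one,\Pi$ span $\sVec$. Dimensions and traces are categorical. We write identities of morphisms with elements, as in \cite[\S2.1]{ACEOPS}. The symmetry is denoted by $P$, and $\Lambda^2U$ is the image of $1-P$ on $U\ot U$.

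\subsection{The Verlinde categories of $\SL_n$}
Let $2\le n<p$ and $k=p-n$. We use the trace form on $\fsl_n$ and denote the highest root by $\theta$. The \emph{level} of a dominant weight $\lambda$ is $\ell(\lambda)=\langle\lambda,\theta^\vee\rangle$. The simple objects of the semisimplification $\Ver_p(\SL_n)$ of the category of tilting modules are the modules $L(\lambda)$ with $\ell(\lambda)\le k$. The fusion rules are those of affine $\fsl_n$ at level $k$ \cite{GK,GM}.

The \emph{labels} of $\lambda$ are $a_0=k-\ell(\lambda)$ and $a_s=\langle\lambda,\alpha_s^\vee\rangle$ for $0<s<n$. Their sum is $k$. We use three standard facts.

\begin{enumerate}[leftmargin=*,label=(V\arabic*)]
\item\label{V1} A rational $\SL_n$-module whose dominant weights have level at most $k$ is semisimple. If $\ell(\lambda)+\ell(\mu)\le k$, then $L(\lambda)\ot L(\mu)$ decomposes as in characteristic zero, and its summands have level at most $\ell(\lambda)+\ell(\mu)$.
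\item\label{V2} Tensoring with the invertible objects of $\Ver_p(\SL_n)$ rotates the labels cyclically.
\item\label{V3} (Pieri rule, \cite{GW}.) For $0\le i\le k$, the product $L(i\omega_1)\ot L(\lambda)$ in $\Ver_p(\SL_n)$ is multiplicity free. Its summands are indexed by the sequences $(b_0,\dots,b_{n-1})$ with $0\le b_s\le a_s$ and $\sum b_s=i$.
\end{enumerate}

The \emph{width} of $\lambda$ is $w(\lambda)=k-\max_sa_s$. It is the smallest level of a rotation of $\lambda$.

\subsection{Tori and weight modules}\label{subsec:tori}
Fix a torus $X=\fz\oplus\fs$, where $\fs=\bigoplus_j\fsl(L_{n_j})$. Put $k_j=p-n_j$ and $H=\prod_j\SL_{n_j}$. Consider super vector spaces with commuting actions of $H$ and $\fz$. Semisimplification along $e$ is a symmetric monoidal functor $\sS$ from these to $X$-modules in $\Ver_p$.

\begin{definition}\label{def:weight}
A \emph{weight module} over $X$ is a direct sum of modules
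\begin{equation}\label{eq:simple}
\sS\big(\bk_\beta\ot\Pi^\epsilon\ot L(\lambda_1)\ot\dots\ot L(\lambda_m)\big),
\end{equation}
where $\beta\in\fz^*$, $\epsilon\in\{0,1\}$ and $\ell(\lambda_j)\le k_j$.
\end{definition}

The category $\Ver_p(\SL_n)$ is the Deligne product of its adjoint part and its pointed part. The functor $\sS$ embeds the adjoint part fully into the category of $\fsl(L_n)$-modules, and it sends the invertible objects to the trivial modules $\one$ or $\Pi$; see \cite[Theorem 1.5 and \S4]{Ven2} and \cite{CEN}. Consequently weight modules form a semisimple tensor category whose simple objects are the modules \eqref{eq:simple}. Rotating some $\lambda_j$ changes such a module at most by a shift of parity, and all isomorphisms between them arise in this way. Simple weight modules have non-zero dimension.

For $U$ as in \eqref{eq:simple} we put $w_j(U)=w(\lambda_j)$. A weight module has \emph{width at most $a$} if $w_j(U)\le a$ for all $j$ and all its simple summands $U$.

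Let $\cR_a$ be the category of finite direct sums of the supermodules inside the parentheses in \eqref{eq:simple} with $\ell(\lambda_j)\le a$ for all $j$. Every weight module of finite length and width at most $a$ is the image of an object of $\cR_a$.

\begin{lemma}\label{lem:range}
Let $k=\min_jk_j$. The functor $\sS$ is faithful on $\cR_k$. If $a+b\le k$, then $\cR_a\ot\cR_b\subseteq\cR_{a+b}$. If $a+b<k$, then $\sS$ induces a bijection
\[
\Hom(U,U')\to\Hom_X(\sS U,\sS U')\qquad\text{for }U\in\cR_a,\ U'\in\cR_b.
\]
\end{lemma}

\begin{proof}
The category $\cR_k$ is semisimple and $\sS$ kills none of its simple objects. The second statement is \ref{V1}. For the third, note that a non-trivial rotation of a weight of level at most $b$ has level at least $k-b>a$.
\end{proof}

Let $K$ be a non-degenerate invariant symmetric form on $X$. The action of the inverse form $\sum_ax_a\ot x^a$ defines the \emph{Casimir operator} $t\in\End_X(U\ot U')$. If $U,U'$ are simple weight modules on which $\fz$ acts by $\beta,\beta'$, then
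\begin{equation}\label{eq:t}
t=(\beta,\beta')+\sum_jc_jt_j,\qquad c_j\in\bk^\times.
\end{equation}
Here $t_j$ acts on a summand $L(\nu)$ of $L(\lambda_j)\ot L(\lambda_j')$ by $C(\nu)-C(\lambda_j)-C(\lambda'_j)$, where $C(\lambda)=\frac12(\lambda,\lambda+2\rho)$. In particular $t$ is diagonalizable. Since $\fs$ is perfect,
\begin{equation}\label{eq:trace}
\tr(t|_{U\ot U'})=(\beta,\beta')\dim U\dim U'.
\end{equation}

\subsection{Graded quadratic Lie algebras}
A \emph{graded quadratic Lie algebra over $X$} is a Lie algebra $\fg=\bigoplus_{i\in\bZ}\fg_i$ with $\fg_0=X$ and components of finite length, together with a non-degenerate invariant symmetric form of degree zero that extends $K$.

Let $V$ be a weight module of finite length without trivial summands. Then $V$ and $K$ form a symmetrizable datum in the sense of \cite[\S4.4]{APS2}. By \cite[\S\S4.3--4.5]{APS2}, the associated contragredient Lie algebra $\fg(V)$ is the unique graded quadratic Lie algebra over $X$ with $\fg_1=V$ that is generated by $\fg_{-1}=V^*$, $X$ and $V$. The same holds in $\sVec$.

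Let $\fg$ be any graded quadratic Lie algebra over $X$ which is a semisimple $X$-module. For a submodule $U\subseteq\fg_a$ we fix a submodule $U^*\subseteq\fg_{-a}$ that is paired perfectly with $U$.

\begin{remark}\label{rem:subquotient}
If $a>0$ and $U$ is simple and non-trivial, then $\fg(U)$ is a subquotient of $\fg$. Indeed, it is the quotient of the subalgebra generated by $U^*,X,U$ by the radical of the form.
\end{remark}

In any Lie algebra with an invariant symmetric form, the Jacobi identity gives
\begin{equation}\label{eq:jacobi}
([u,u'],[f,f'])=([u,f],[u',f'])-([u',f],[u,f']).
\end{equation}
If $u\in\fg_a$, $f\in\fg_{-a}$, $u'\in\fg_b$ and $f'\in\fg_{-b}$, then invariance gives
\begin{equation}\label{eq:casimir}
([u,f],[u',f'])=\sum_r([x_r,u],f)([x^r,u'],f')=\langle t(u\ot u'),f\ot f'\rangle.
\end{equation}

\begin{lemma}\label{lem:jacobi}
Let $U\subseteq\fg_a$ and $U'\subseteq\fg_b$ be submodules.
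\begin{enumerate}[leftmargin=*,label=\rm(\alph*)]
\item If $[U,U]=0$, then $t$ vanishes on $\Lambda^2U$.
\item If $\fg=\fg(V)$, then $\fg_2\cong t(\Lambda^2V)$.
\item If $[U,U']=0$, then the operator $t$ on $U\ot U'^*$ is the composition of the bracket $U\ot U'^*\to\fg_{a-b}$ with the transpose of the bracket $U^*\ot U'\to\fg_{b-a}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $U=U'$, the right side of \eqref{eq:jacobi} is $\langle t(1-P)(u\ot u'),f\ot f'\rangle$. This proves (a). It also proves (b), because $\fg_{-2}=[V^*,V^*]$ is dual to $\fg_2$. In (c), equations \eqref{eq:jacobi} and \eqref{eq:casimir} give
\[
\langle t(u\ot f'),f\ot u'\rangle=-\langle t(u\ot u'),f\ot f'\rangle=([u,f'],[f,u']).\qedhere
\]
\end{proof}

\section{Eigenvalues of the Casimir operator}

In this section we fix a factor $j$ of the torus. We write $n,k,w,\theta$ for the data of this factor. We regard $L(i\theta)$ as an $X$-module on which $\fz$ and the other factors act trivially.

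\begin{lemma}\label{lem:pieri}
Let $V$ be a simple weight module. If $0\le i\le\min\{w(V),k/2\}$, then $L(i\theta)$ is a summand of $V\ot V^*$. Moreover, the scalars $C(i\theta)$, for $0\le i\le k/2$, are pairwise distinct.
\end{lemma}

\begin{proof}
It suffices to take $V=L(\lambda)$ in $\Ver_p(\SL_n)$. By \ref{V3}, the dimension $N_i$ of $\End(L(i\omega_1)\ot V)$ is the coefficient of $q^i$ in $\prod_s(1+q+\dots+q^{a_s})$. By \ref{V1},
\[
L(i\omega_1)^*\ot L(i\omega_1)=\bigoplus_{r\le i}L(r\theta)\qquad\text{for }2i\le k.
\]
So the multiplicity of $L(i\theta)$ in $V\ot V^*$ is $N_i-N_{i-1}$.

This number is also the multiplicity of the irreducible $\fsl_2(\mathbb C)$-module of highest weight $k-2i$ in the tensor product of the irreducible modules of highest weights $a_0,\dots,a_{n-1}$. By the Clebsch--Gordan rule, it is positive exactly when the polygon inequalities $a_s\le(k-2i)+(k-a_s)$ hold for all $s$. These inequalities say that $i\le w(\lambda)$.

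Finally, $C(i\theta)-C(i'\theta)=(i-i')(i+i'+n-1)$. For distinct $i,i'\le k/2$ we have $0<i+i'+n-1<p$.
\end{proof}

\begin{lemma}\label{lem:few}
Let $V$ be a simple weight module, and let $r\in\{1,2\}$ with $k\geq4r+2$. If $t$ has at most $r$ eigenvalues on $\Lambda^2V$, then $w(V)\le2r$.
\end{lemma}

\begin{proof}
There is a monic polynomial $q$ of degree $r$ such that $q(t)=q(t)P$ on $V\ot V$. Let $E=V\ot V^*$ be the internal endomorphism algebra of $V$. Dualizing the second factor gives an isomorphism $\Phi\mapsto\Phi^\sharp$ from $\End(V\ot V)$ to $\End(E)$, with
\[
(a\ot b)^\sharp(y)=ayb,\qquad((a\ot b)P)^\sharp(y)=\tr(yb)\,a.
\]
By the second formula, $q(t)^\sharp=(q(t)P)^\sharp$ factors through $\bigoplus_{l\le r}X^{\ot l}$. The summands of this module have level at most $2r$ and lie in the adjoint part. Hence $q(t)^\sharp$ vanishes on every summand $L(i\theta)$ of $E$ with $r<i\le k/2$.

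By the first formula, $t^\sharp$ is the negative of the Casimir operator on $V\ot V^*$. Also $(t^2)^\sharp-(t^\sharp)^2$ is obtained in the same way from
\[
\sum_{a,b}x_ax_b\ot[x^a,x^b]=\tfrac12\sum_{a,b}[x_a,x_b]\ot[x^a,x^b],
\]
which is a linear combination of the Casimir tensors of the simple factors of $\fs$. So $q(t)^\sharp$ acts on $L(i\theta)$ by $Q(C(i\theta))$. Here $Q$ is a polynomial of degree $r$, with leading coefficient $(-c_j)^r$, that does not depend on $i$.

Suppose $w(V)\geq2r+1$. By Lemma \ref{lem:pieri}, the scalars $C(i\theta)$ with $r+1\le i\le2r+1$ are $r+1$ distinct roots of $Q$. This is impossible.
\end{proof}

Once the widths are bounded, we can compute in ordinary representations.

\begin{lemma}\label{lem:classical}
Let $U,U',V$ be simple weight modules.
\begin{enumerate}[leftmargin=*,label=\rm(\alph*)]
\item If $w(U)\geq2$, $w(U')\geq2$ and $w(U)+w(U')\le k$, then $t$ has at least three eigenvalues on $U\ot U'$.
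\item If $w(V)=4$ and $k\geq10$, then $t(\Lambda^2V)$ has a simple summand $W$ with $w(W)\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rotate the weights of the $j$-th factor so that their levels equal their widths. By \ref{V1}, the tensor products in this factor are then the ordinary ones. Fix a simple summand of the tensor product of the remaining factors. In (b), take it in their symmetric or in their exterior square. On the resulting submodule, $t$ is a scalar plus $c_jt_j$.

Grade all modules by the coweight $\theta^\vee$. The components of degrees $2$ and $-2$ of $\fsl_n$ are spanned by $e_\theta$ and $f_\theta$. So $t_j$ is the sum of $e_\theta\ot f_\theta$, of $f_\theta\ot e_\theta$, and of terms that change the degree of the first tensor factor by at most one.

(a) Let $v$ be a lowest weight vector of the first factor and $v'$ a highest weight vector of the second. The component of $t_j^i(v\ot v')$ with the largest degree in the first factor is $e_\theta^iv\ot f_\theta^iv'$. It is non-zero for $i=0,1,2$. So the minimal polynomial of $t_j$ has degree at least three, and $t_j$ is diagonalizable.

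(b) Let $v$ be a highest weight vector and $v_i=f_\theta^iv$, which has degree $4-2i$. For either sign, $x=v_0\ot v_3\pm v_3\ot v_0$ has degree $2$. For any scalar $a$, the component of $(t_j+a)x$ of bidegree $(2,0)$ is
\[
f_\theta v_0\ot e_\theta v_3=6\,v_1\ot v_2\neq0.
\]
So $t(\Lambda^2V)$ has a summand whose level lies between $2$ and $8$. As $k\geq10$, all labels of this summand are at most $k-2$.
\end{proof}

\section{Contragredient Lie algebras of rank one}

Let $V$ be a non-trivial simple weight module. In Lemma \ref{lem:top} we also allow $X=\fz$ and $V=\bk_\beta\ot L_s$. Let $\fz$ act on $V$ by $\beta$, and put $z=(\beta,\beta)$. Assume that $\fg=\fg(V)$ has finite length. Let $d\geq1$ be its top degree and $W=\fg_d$.

\begin{lemma}\label{lem:top}
\begin{enumerate}[leftmargin=*,label=\rm(\alph*)]
\item The module $W$ is simple, and $t$ vanishes on $\Lambda^2W$. If $d\geq3$, then $t$ vanishes on $\Lambda^2W'$ for every simple summand $W'$ of $\fg_{d-1}$.
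\item If $d\geq2$, then $\fg_{d-1}=[V^*,W]$, and $t(W\ot V^*)$ is a subquotient of $\fg_{d-1}$. For every simple summand $W'$ of $\fg_{d-1}$ we have $t(W\ot W'^*)\cong V$.
\item If $d\geq2$, then $d(d-1)z\neq0$ and $(d-1)\dim\fg_{d-1}=\dim V$ in $\bk$.
\item If $d=2$, then $\tr(t|_{\Lambda^2V})=-z\dim V\dim W$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\geq2$, no non-zero subobject of $\fg_i$ commutes with $V^*$, since it would be orthogonal to $\fg_{-i}=[V^*,\fg_{1-i}]$.

Now let $U\subseteq\fg_i$, $i\geq1$, be a non-zero submodule with $[V,U]=0$. Then $\sum_{l\geq0}(\ad V^*)^lU$ is an ideal. By the previous paragraph it meets $V$, so it contains $V$, and hence it contains $\fg_d$. Therefore $i=d$ and $U=\fg_d$.

This shows that $W$ is simple. For $d\geq2$ it also shows that $\fg_{d-1}=[V^*,W]$, and that $[V,W']=W$ for every simple summand $W'$ of $\fg_{d-1}$. The rest of (a) is Lemma \ref{lem:jacobi}(a).

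Let $d\geq2$. Then $[W,V]=0$ and $[W,W']=0$. By invariance, $[V,W']\neq0$ implies that the bracket $W^*\ot W'\to V^*$ is non-zero, hence surjective. The same argument in negative degrees shows that $W\ot W'^*\to V$ is surjective. So (b) follows from Lemma \ref{lem:jacobi}(c).

By (b), the trace of $t$ on $W\ot W'^*$ is a non-zero multiple of $\dim V$. By \eqref{eq:trace} it equals $-d(d-1)z\dim W\dim W'$. Hence $d(d-1)z\neq0$.

Let $\Theta$ be the full contraction of the form $([\,,\,],\,)$ on $W\ot\fg_{1-d}\ot V^*$ with the corresponding form on $W^*\ot\fg_{d-1}\ot V$. Interchanging the last two arguments changes the sign of both forms. So by Lemma \ref{lem:jacobi}(c), the traces of $t$ on $W\ot\fg_{1-d}$ and on $W\ot V^*$ both equal $\Theta$. By \eqref{eq:trace},
\[
-d(d-1)z\dim W\dim\fg_{d-1}=\Theta=-dz\dim W\dim V.
\]
This proves (c). If $d=2$, then \eqref{eq:jacobi} shows that the trace of $t(1-P)$ on $V\ot V$ is also $\Theta$. This proves (d).
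\end{proof}

\begin{proposition}\label{prop:width}
Let $V$ be a non-trivial simple weight module such that $\fg(V)$ has finite length. If $k_j\geq10$, then $w_j(V)\le3$.
\end{proposition}

\begin{proof}
We write $w=w_j$. By Lemmas \ref{lem:top}(a) and \ref{lem:few}, we have $w(W)\le2$. This settles the case $d=1$.

Let $d\geq3$, and let $W'$ be a simple summand of $\fg_{d-1}$. For the same reason, $w(W')\le2$. By Lemma \ref{lem:top}(b), $t$ has at most two eigenvalues on $W\ot W'^*$. By Lemma \ref{lem:classical}(a), one of $w(W)$ and $w(W')$ is at most $1$. As $V$ is a summand of $W\ot W'^*$, \ref{V1} gives $w(V)\le3$.

Let $d=2$. Then $t(\Lambda^2V)\cong W$ is simple, so $t$ has at most two eigenvalues on $\Lambda^2V$. By Lemma \ref{lem:few}, $w(V)\le4$. Suppose $w(V)=4$. Then $w(W)=2$ by Lemma \ref{lem:classical}(b). So $t$ has at least three eigenvalues on $W\ot V^*$ by Lemma \ref{lem:classical}(a). This contradicts Lemma \ref{lem:top}(b).
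\end{proof}

\section{Lifting and classification}

\subsection{Lifting to Lie superalgebras}
If $p\geq19$, then every torus satisfies $k_j\geq(p+1)/2\geq10$ for all $j$.

\begin{theorem}\label{thm:lift}
Let $X$ be a torus with $k_j\geq10$ for all $j$. Let $\fg$ be a graded quadratic Lie algebra over $X$ which is a weight module of finite length. Then $\fg\cong\sS(\fG)$ for a finite-dimensional graded quadratic Lie superalgebra $\fG\in\cR_3$ over $\widetilde X$.
\end{theorem}

\begin{proof}
Let $U$ be a non-trivial simple summand of $\fg_i$, with $i>0$. By Remark \ref{rem:subquotient}, $\fg(U)$ has finite length. So $U$ has width at most $3$ by Proposition \ref{prop:width}. The same holds for $U^*$, and $X$ has width at most $2$. Hence $\fg=\sS(\fG)$ as a graded module, for some $\fG\in\cR_3$ with $\fG_0=\widetilde X$.

We now apply Lemma \ref{lem:range}. We have $\fG\ot\fG\in\cR_6$ and $6+3<10$. So the bracket and the form of $\fg$ lift uniquely to homogeneous morphisms $\fG\ot\fG\to\fG$ and $\fG\ot\fG\to\bk$. Next, $\fG^{\ot3}\in\cR_9$, and $\sS$ is faithful on $\cR_9$. So the lifted bracket is antisymmetric and satisfies the Jacobi identity, and the lifted form is symmetric, invariant and non-degenerate.

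By uniqueness of lifts, the restriction of the bracket to $\widetilde X\ot\fG$ is the given action of $\widetilde X$. In particular $\sS(\fG)$ is the semisimplification of $\fG$ along $\ad e$.
\end{proof}

\subsection{Finite-dimensional contragredient Lie superalgebras}\label{subsec:super}
Let $B=(b_{il})$ be a symmetric matrix over $\bk$ and $\bp$ a parity vector. The contragredient Lie superalgebra $\fg(B,\bp)$ is graded by the free abelian group $Q$ on the simple roots $\alpha_i$. We give $Q$ the form $(\alpha_i,\alpha_l)=b_{il}$.

We say that $(B,\bp)$ is of \emph{Kac type} if, up to a non-zero scalar, it is the Gram matrix modulo $p$ of a base of one of the root systems
\[
\fsl(a|b),\ \osp(a|2b),\ G_2,\ F_4,\ E_6,\ E_7,\ E_8,\ G(3),\ F(4),
\]
or the Gram matrix of a base of $D(2,1;\alpha)$ with $\alpha\in\bk\setminus\{0,-1\}$. The parities are those of the base, and the purely even series are included. For such matrices, $\fg(B,\bp)$ is finite-dimensional and has the same roots as in characteristic zero \cite{BGL}.

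The converse is contained in \cite{WK} for Lie algebras. For superalgebras it is obtained in \cite{BGL} with computer assistance and under a technical hypothesis. To keep our result unconditional, we deduce the case that we need from Heckenberger's classification.

\begin{proposition}\label{prop:super}
Let $p\geq11$, and let $B$ be indecomposable of size at least two. If $\fG=\fg(B,\bp)$ is finite-dimensional, then $(B,\bp)$ is of Kac type.
\end{proposition}

\begin{proof}
The superalgebra $\fG$ has a non-degenerate invariant form. For $x\in\fG_\gamma$ and $y\in\fG_{-\gamma}$, the element $[x,y]$ acts on $\fG_\delta$ by $(x,y)(\gamma,\delta)$. Hence:
\begin{equation}\label{eq:string}
\text{if $\gamma,\delta$ are roots and $(\gamma,\delta)\ne0$, then $\delta+\gamma$ or $\delta-\gamma$ is a root or zero.}
\end{equation}

\begin{claim}\label{cl:line}
If a root $\gamma$ is even or non-isotropic, then $(\gamma,\delta)\in\bF_p\,(\gamma,\gamma)$ for all roots $\delta$.
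\end{claim}

If $\gamma$ is odd and non-isotropic, then $2\gamma$ is a root by \eqref{eq:jacobi}. So we may assume that $\gamma$ is even. Suppose that the claim fails for $\delta$. Then $\gamma$ and $\delta$ are linearly independent in $Q$. Among the roots $a\delta+b\gamma$ with $a>0$ prime to $p$, choose $\delta'$ with $a$ maximal and then with $b$ minimal. Then $\delta'-\gamma$ is not a root, and $(\gamma,\delta')\notin\bF_p(\gamma,\gamma)$.

Choose root vectors $x,y,v,u$ of degrees $\gamma,-\gamma,\delta',-\delta'$ with $(x,y)=(v,u)=1$. Put $v_i=(\ad x)^iv$ and $u_i=(\ad y)^iu$. We have
\[
[y,v_i]=-i\big((\gamma,\delta')+\tfrac{i-1}2(\gamma,\gamma)\big)v_{i-1},
\]
and the coefficient is non-zero for $i=1,2,3$. A similar formula holds for $[x,u_i]$. So $(v_i,u_i)\neq0$ for $i\le3$.

Since $[y,v]=[x,u]=0$, the subalgebra generated by $x,y,v,u$ has a triangular decomposition. Its components of degrees $\gamma$, $-\gamma$ and $2\gamma$ are $\bk x$, $\bk y$ and $0$. Thus $[v_3,u_1]=0$. By invariance, $[v_0,u_1]$ and $[v_3,u_2]$ are non-zero multiples of $y$ and $x$. Now \eqref{eq:jacobi} gives $([v_0,v_3],[u_1,u_2])\neq0$. So $2\delta'+3\gamma$ is a root. This contradicts the maximality of $a$, and proves Claim \ref{cl:line}.

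\smallskip
Call $\bF_p(\gamma,\gamma)$ the \emph{line} of a non-isotropic root $\gamma$. By Claim \ref{cl:line}, non-isotropic roots with different lines are orthogonal.

\begin{claim}\label{cl:triple}
Let $\mu$ be an isotropic root. Let $\gamma,\gamma'$ be non-isotropic roots with different lines, neither of them orthogonal to $\mu$. Then $(\mu,\gamma)=\pm\frac12(\gamma,\gamma)$, and likewise for $\gamma'$. If both signs are negative, then $\mu+\gamma$, $\mu+\gamma+\gamma'$ and $2\mu+\gamma+\gamma'$ are roots.
\end{claim}

By \eqref{eq:string}, $\mu+\varepsilon\gamma$ is a root for some sign $\varepsilon$. Its norm lies in the line of $\gamma$, and it is not orthogonal to $\gamma'$. So it is isotropic, that is, $(\mu,\gamma)=-\frac\varepsilon2(\gamma,\gamma)$.

Assume that both signs are negative. Applying the same argument to $\mu+\gamma$ shows that $\mu'=\mu+\gamma+\gamma'$ is a root. We have $(\mu,\mu')\neq0$. The vector $\mu'-\mu=\gamma+\gamma'$ is non-isotropic and is orthogonal to neither $\gamma$ nor $\gamma'$, so it is not a root. By \eqref{eq:string}, $\mu+\mu'$ is a root. This proves Claim \ref{cl:triple}.

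\begin{claim}\label{cl:D}
If the entries of $B$ do not lie in one $\bF_p$-line, then $(B,\bp)$ is of type $D(2,1;\alpha)$.
\end{claim}

By Claim \ref{cl:line} and indecomposability, there are an isotropic simple root $\nu$ and roots $\gamma_1,\gamma_2$ such that $(\nu,\gamma_1)$ and $(\nu,\gamma_2)$ are independent over $\bF_p$. Replacing an isotropic $\gamma_i$ by a root $\gamma_i\pm\nu$, we may assume that $a_i=(\gamma_i,\gamma_i)\neq0$.

By Claim \ref{cl:triple}, we may assume that $(\nu,\gamma_i)=-a_i/2$. Then $\gamma_3=-(2\nu+\gamma_1+\gamma_2)$ is a root of norm $a_3=-a_1-a_2$. The roots $\gamma_1,\gamma_2,\gamma_3$ are pairwise orthogonal and play symmetric roles. The fourteen vectors
\begin{equation}\label{eq:fourteen}
\pm\gamma_i,\qquad\tfrac12(\pm\gamma_1\pm\gamma_2\pm\gamma_3)
\end{equation}
are roots. Let $Q'$ be the lattice they span.

Let $\delta$ be a non-isotropic root with $(\delta,\gamma_1)\neq0$. Then $\delta$ is orthogonal to $\gamma_2$ and $\gamma_3$, so $(\nu,\delta)=-\frac12(\gamma_1,\delta)\neq0$. By Claim \ref{cl:triple}, after changing the sign of $\delta$ we have $(\nu,\delta)=-\frac12(\delta,\delta)$. Moreover $2\nu+\delta+\gamma_2$ is a root of norm $-(\delta,\delta)-a_2$. This root is not orthogonal to $\gamma_3$, so $(\delta,\delta)+a_2\in\bF_p(a_1+a_2)$. As $(\delta,\delta)\in\bF_pa_1$, we get $(\delta,\delta)=(\delta,\gamma_1)=a_1$.

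Thus $\eta=\delta-\gamma_1$ is orthogonal to $\delta$ and to $Q'$. If $\nu+l\eta$ is a root, then two applications of Claim \ref{cl:triple} show that $\nu+l\eta+\delta$ and $\nu+(l+1)\eta$ are roots. There are finitely many roots, so $\eta=0$. By symmetry, the only non-isotropic roots not orthogonal to $Q'$ are the $\pm\gamma_i$.

Let $\delta$ be an isotropic root not orthogonal to $Q'$. Then $(\delta,\mu)\neq0$ for some isotropic $\mu$ in \eqref{eq:fourteen}. By \eqref{eq:string}, one of $\delta\pm\mu$ is a non-isotropic root not orthogonal to $\mu$. So it equals some $\pm\gamma_i$. Since $\delta$ is isotropic, it follows that $\delta$ is in the list \eqref{eq:fourteen}.

Finally, $\nu$ is simple and $B$ is indecomposable. So all simple roots, and then all roots, are in the list \eqref{eq:fourteen}. By Claim \ref{cl:line} the isotropic ones are odd, so the $\gamma_i$ are even. This is the root system of $D(2,1;a_2/a_1)$, and Claim \ref{cl:D} follows.

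\smallskip
After rescaling, it remains to treat the case $b_{il}\in\bF_p$. Let $\zeta\in\mathbb C$ be a primitive $p$-th root of unity, and consider the braiding matrix $q_{il}=(-1)^{\bp_i\bp_l}\zeta^{b_{il}}$.

Reflection at $\alpha_i$ gives a new contragredient presentation of $\fG$ with simple roots $\alpha_l-c_{il}\alpha_i$, see \cite[\S2.8]{AA} and \cite[\S2]{APS1}. Here $c_{ii}=2$, and $c_{il}=0$ if $b_{il}=0$ and $l\ne i$. If $b_{il}\neq0$ and $l\neq i$, then $-c_{il}$ is:
\begin{itemize}[leftmargin=*]
\item equal to $1$, if $\alpha_i$ is odd and isotropic;
\item the least $a\geq0$ with $ab_{ii}+2b_{il}=0$, if $\alpha_i$ is even and non-isotropic;
\item the least even $a\geq0$ with $ab_{ii}+2b_{il}=0$, if $\alpha_i$ is odd and non-isotropic.
\end{itemize}
By Claim \ref{cl:line} no other case occurs in any presentation. These numbers are also the Cartan integers of $(q_{il})$. So all reflections of $(q_{il})$ are defined, and its real roots are roots of $\fG$. Hence its Weyl groupoid is finite, and its Dynkin diagram appears in Tables 1--4 of \cite{Hec}.

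We use the grouping of these tables in \cite{AA}. Every diagram that is not of Cartan or super type has an edge label of even order, or a label whose order is divisible by $3$, $4$, $5$ or $7$. Our edge labels $\zeta^{2b_{il}}$ have order $p$, and our vertex labels have order dividing $2p$. So the diagram is of Cartan or super type.

The diagrams of these types are obtained from the Gram matrices of Kac type by the formula above, with $\zeta$ replaced by a parameter. For $D(2,1;\alpha)$ there are two parameters. Since the edge labels have order $p$, the parameters are $p$-th roots of unity, except for a possible sign in type $B$. That sign only changes the parity of the short simple root. As the diagram determines $(B,\bp)$, the proof is complete.
\end{proof}

\subsection{Contragredient Lie algebras of finite length}\label{subsec:class}
Let $V=V_1\oplus\dots\oplus V_r$ be a sum of non-trivial simple weight modules. Assume that $V$ has width at most $3$ and that all $k_j\geq10$. By Lemma \ref{lem:range}, $V_i=\sS(\widetilde V_i)$ for a unique simple object $\widetilde V_i\in\cR_3$. Likewise, $K$ lifts to a form on $\widetilde X$.

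Let $\fh$ be the Cartan subalgebra of $\widetilde X$. Consider the following family in $\fh^*$:
\begin{itemize}[leftmargin=*]
\item the simple roots of $H$, with even parity;
\item the lowest weights of $\widetilde V_1,\dots,\widetilde V_r$, with the parities of these modules.
\end{itemize}
Let $B$ be its Gram matrix and $\bp$ its parity vector.

Let $\fG(V)$ be the contragredient Lie superalgebra of $\widetilde V=\bigoplus_i\widetilde V_i$ over $\widetilde X$. The group $H$ acts rationally on it. It is graded by the $H$-weights and by the multidegree in the $\widetilde V_i$. It is generated by $\fh$, the Chevalley generators of $H$, the lowest weight vectors of the $\widetilde V_i$, and the highest weight vectors of their duals. These generators satisfy the Chevalley relations for $(B,\bp)$, and the invariant form is non-degenerate. So $\fG(V)$ has the same positive and negative parts as $\fg(B,\bp)$.

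\begin{theorem}\label{thm:class}
Let $p\geq19$. Let $V$ be a finite sum of non-trivial simple weight modules over a torus $X$, and let $K$ be any non-degenerate invariant symmetric form on $X$. Then $\fg(V)$ has finite length if and only if $V$ has width at most $3$ and every indecomposable block of $(B,\bp)$ of size at least two is of Kac type. In that case $\fg(V)\cong\sS(\fG(V))$.
\end{theorem}

\begin{proof}
Suppose that $\fg(V)$ has finite length. It is a weight module, because it is generated by weight modules. By Theorem \ref{thm:lift}, $\fg(V)=\sS(\fG)$ with $\fG\in\cR_3$. So $V$ has width at most $3$, and $\fG_1=\widetilde V$.

The functor $\sS$ is faithful on the semisimple category $\cR_6$. Hence the brackets $\fG_{\pm1}\ot\fG_{\pm i}\to\fG_{\pm(i+1)}$ are surjective for $i\geq1$, because their images under $\sS$ are. So $\fG=\fG(V)$. In particular $\fg(B,\bp)$ is finite-dimensional, and Proposition \ref{prop:super} applies to its blocks.

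Conversely, suppose that the two conditions hold. Blocks of size one always give finite-dimensional superalgebras, so $\fG(V)$ is finite-dimensional.

Consider the integer obtained by pairing the $H$-weight of a simple root with a simple coroot of $H$. It is congruent modulo $p$ to the corresponding Cartan integer of the root system of Kac type. Off the diagonal both numbers lie in $[-3,0]$, so they are equal. In a root system of Kac type, a root pairs with the coroot of an even root to an integer of absolute value at most $3$. So all dominant $H$-weights of $\fG(V)$ have level at most $3$, and $\fG(V)\in\cR_3$ by \ref{V1}.

The brackets $\fG_{\pm1}\ot\fG_{\pm i}\to\fG_{\pm(i+1)}$ of $\fG(V)$ are split surjections in $\cR_6$. Therefore $\sS(\fG(V))$ is a graded quadratic Lie algebra over $X$ generated by $V^*$, $X$ and $V$. So it is $\fg(V)$, and it has finite length.
\end{proof}

The series $\fsl(a|b)$ and $\osp(a|2b)$ give, up to the center and to outer derivations, the linear and orthogonal Lie algebras of objects of $\Ver_p$. Apart from blocks of size one, every other algebra in Theorem \ref{thm:class} comes from the eight exceptional types.

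\begin{remark}\label{rem:bound}
The proof uses only that $p\geq11$ and that all $k_j\geq10$. So it covers $p=17$ when all $n_j\le7$, and $p=13$ when all $n_j\le3$.

Some bound is necessary for the statement in this form. Let $p=13$, and semisimplify $E_8$ along a regular nilpotent element of a Levi subalgebra of type $A_7$. This gives a rank-one algebra of finite length over $\one\oplus\fsl(L_8)\cong\one\oplus\fsl(L_5)$, with
\[
V=\Lambda^3L_8\cong S^3L_5\ot\Pi.
\]
The matrix obtained from $\SL_5$ has size five and a Cartan integer $-3$, so it is not of Kac type. We do not know whether, for $p\le17$, a suitable choice between $n_j$ and $p-n_j$ always gives a finite-dimensional lift.
\end{remark}

\section{Examples: Lie algebras over $\fgl(L_2)$}

Let $p\geq5$. In \cite[\S5.3]{APS2}, $X$ is one of the subalgebras $\one$, $\fsl(L_2)$, $\fgl(L_2)$ of $\fgl(L_2)$, and $V=L_s$ with $2\le s\le p-2$.

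The defining ideal of a contragredient algebra is determined by iterated brackets with $V^*$. So the positive part depends only on the double bracket $V\ot V^*\ot V\to V$, or equivalently on an operator $t$ on $V\ot V$. For these data $t=z+c\,t_1$, where $t_1$ is as in \eqref{eq:t} for the standard action of $\fsl(L_2)$ on $L_s$. Rescaling $V^*$ rescales $t$, so we may assume $c\in\{0,1\}$. The algebra $\fg(\one,1,1)$ of \cite{APS2} has $c=0$ and $z\neq0$. The algebra $\fg(\fsl(L_2),1,1)$ has $c=1$ and $z=0$.

\begin{theorem}\label{thm:gl2}
If $c=0$, the algebra has finite length if and only if $z=0$. If $c=1$, it has finite length if and only if $(s,z)$ appears in the following table. In that case it is a subquotient of a semisimplification of the Lie superalgebra in the last row.
\[
\begin{array}{c|cccccccc}
s&2&2&2&3&4&p-3&p-2&p-2\\ \hline
z&\frac32&\frac12&\frac16&2&\frac32&-2&-\frac12&\frac12\\ \hline
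&A_2&B_2&G_2&B_2&G_2&\osp(3|2)&\fsl(2|1)&\osp(1|4)
\end{array}
\]
\end{theorem}

For $p=5,7$ some columns coincide, and the column $s=4$ is omitted for $p=5$.

\begin{proof}
\emph{The case $c=0$.} If $z=0$, then $t=0$ and the positive part is $V$. If $z\neq0$, we may take $X=\fz=\one$. Suppose that the algebra has finite length, and use Lemma \ref{lem:top}.

For $d=1$ we get $\Lambda^2V=0$, which is false. Let $d\geq2$. Then $d(d-1)z\neq0$, so $\Lambda^2W=0$ and $W\cong\one$ as an object. If $d\geq3$, then also $W'\cong\one$, and hence $V\cong\one$, which is false. If $d=2$, then $\Lambda^2V\cong\one$, so $V=L_2$. Then Lemma \ref{lem:top}(d) reads $z=-2z$, which is impossible.

\smallskip
\emph{The case $c=1$.} We may take $X=\one\oplus\fsl(L_2)$ and $V=\bk_\beta\ot L_s$ with $(\beta,\beta)=z$. Write $V(b)^+=L_{b+1}$ and $V(b)^-=L_{b+1}\ot\Pi=L_{p-1-b}$. As an $\fsl(L_2)$-module, every simple weight module is $V(b)^\pm$ for a unique sign and a unique $0\le b\le(p-3)/2$. Let $V=V(a)^\pm$ in this range, so that $a\geq1$.

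Consider the matrix $\left(\begin{smallmatrix}2&-a\\-a&z+a^2/2\end{smallmatrix}\right)$, where the second root has the parity of $V(a)^\pm$. For each column of the table this is a Gram matrix of the indicated superalgebra, with $a\le 3$. Its semisimplification along the first Chevalley generator is a graded quadratic Lie algebra over $X$ of finite length, with component $V$ in degree one. By Remark \ref{rem:subquotient}, $\fg(V)$ has finite length.

Conversely, suppose that $\fg(V)$ has finite length. For $0\le b,b'\le(p-3)/2$, the product $V(b)\ot V(b')$ has $\min\{b,b'\}+1$ summands $V(l)$. Since $C(l)=l(l+2)/4$, the eigenvalues of $t_1$ on these summands are distinct. We need the following ones.
\[
\begin{array}{c|cc|cc|ccc|c}
(b,b')&\multicolumn{2}{c|}{(1,1)}&\multicolumn{2}{c|}{(1,2)}&\multicolumn{3}{c|}{(2,2)}&(3,3)\\ \hline
l&2&0&3&1&4&2&0&4\\
t_1&\frac12&-\frac32&1&-2&2&-2&-4&-\frac32
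\end{array}
\]

A summand $U$ of $\fg_i$ has \emph{norm} $y=i^2z$. Call $U$ \emph{flat} if $t=y+t_1$ vanishes on $\Lambda^2U$. Then $\Lambda^2U$ has at most one summand. So the flat modules, with their norms, are
\[
V(0)^+\ (\text{any }y),\quad V(0)^-\ (0),\quad V(1)^+\ (\tfrac32),\quad V(1)^-\ (-\tfrac12),\quad V(2)^+\ (2).
\]
If $d=1$, then $V$ is flat, and $(s,z)$ is $(2,\frac32)$, $(p-2,-\frac12)$ or $(3,2)$. If $d\geq2$, then $V$ is not flat, and $W$ is flat of non-zero norm.

\smallskip
\emph{Let $d=2$.} If $a=1$, then $W=\Lambda^2V$. Lemma \ref{lem:top}(d) reads $z-\frac32=-2z$ for $V(1)^+$, and $3(z+\frac12)=6z$ for $V(1)^-$. In both cases $z=\frac12$.

Let $a\geq2$. Both $\Lambda^2V$ and $W\ot V^*$ have at most two summands, because $t$ has distinct eigenvalues and a simple image on each of them. The first condition leaves $V(2)^\pm$, $V(3)^\pm$ and $V(4)^+$. The second says that the summand $W$ of $\Lambda^2V$ has width at most $1$. So $W=V(0)^+$, or $W=V(2a)^+$ with $2a=p-3$.

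If $W=V(0)^+$, then $V$ is $V(2)^-$ or $V(3)^+$, and $t$ vanishes on the summand $V(4)$. This gives $(s,z)=(p-3,-2)$ or $(4,\frac32)$.

The other alternative forces $p=7$, $V=V(2)^-$ and $W\cong V(1)^-$. Then $t$ vanishes on $V(0)$, so $z=4$. But $W$ is flat, so $4z=-\frac12$, which fails modulo $7$.

\smallskip
\emph{Let $d\geq3$.} Every simple summand $W'$ of $\fg_{d-1}$ is flat of non-zero norm, and $t(W\ot W'^*)\cong V$. There are three cases.

(i) Suppose $W=V(0)^+$. Then $\fg_{d-1}\cong V$ as an $\fsl(L_2)$-module, so $d=2$ in $\bk$ by Lemma \ref{lem:top}(c). Thus $\fg_{d-1}$ and $V$ have the same norm. So $V$ is flat, a contradiction.

(ii) Suppose that $W\neq V(0)^+$ and that some $W'\neq V(0)^+$. Then $W\ot W'^*$ has exactly two summands, and $t$ vanishes on one of them. The eigenvalue $\tau$ of $t_1$ on that summand is $d(d-1)z$. Hence $\tau^2=yy'$, where $y,y'$ are the norms of $W,W'$.

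For the pair $(1,2)$ we have $p\geq7$, $\tau^2\in\{1,4\}$ and $yy'\in\{3,-1\}$, which is impossible. For the pair $(1,1)$ we have $\tau^2\in\{\frac14,\frac94\}$ and $yy'\in\{\frac14,\frac94,-\frac34\}$. So there are two possibilities.
\begin{itemize}[leftmargin=*]
\item $W\cong W'\cong V(1)^-$ and $\tau=\frac12$. Then $V=V(0)^+$, which is excluded.
\item $W\cong W'\cong V(1)^+$ and $\tau=-\frac32$. Then $V\cong V(2)^+$, and $y=y'$ gives $d=\frac12$ in $\bk$. The module $\fg_{d-1}$ is a quotient of $V^*\ot W=V(1)^+\oplus V(3)^+$, and $V(3)^+$ is not flat of non-zero norm. So $\fg_{d-1}=V(1)^+$. Now Lemma \ref{lem:top}(c) reads $-1=3$, a contradiction.
\end{itemize}

(iii) Suppose that $W\neq V(0)^+$ and that all $W'=V(0)^+$. Then $W\cong V$ as an $\fsl(L_2)$-module. By Lemma \ref{lem:top}(b), $t$ vanishes on all non-trivial $\fsl(L_2)$-summands of $W\ot V^*$. So $a=1$ and $dz=\frac12$, and the norm of $W$ is $d^2z=d/2$.

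For $V(1)^-$ this gives $d=-1$ in $\bk$ and $z=-\frac12$. Then $V$ is flat, a contradiction. For $V(1)^+$ it gives $d=3$ in $\bk$, and $(s,z)=(2,\frac16)$.
\end{proof}

\end{document}
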